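\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sw}{\operatorname{sw}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
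\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainth}{Theorem}
\newtheorem{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The a priori bound and its exceptions]{The a priori bound of
rational functions on the Berkovich projective line and its exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over an algebraically closed, complete, and non-trivially valued
non-archimedean field of any characteristic, we determine all pairs of
rational functions $f,g$, of degrees $>1$ and $>0$, for which the locally
uniform a priori bound on the proximity of $f^n$ to $g$ fails. They are also
the pairs for which the roots of $f^n=g$ do not equidistribute towards the
equilibrium measure of $f$, and they all come from the polynomials
$z(1+z^{(q-1)/m})^m$, where $q$ is a power of the characteristic. This
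replaces the reduction hypothesis in two theorems of Okuyama by a necessary
and sufficient condition, and solves a problem of Favre and Rivera-Letelier.
\end{abstract}

\subjclass[2020]{Primary 37P50; Secondary 11S82, 11J61}
\keywords{a priori bound, equidistribution, moving targets, positive
characteristic, Hasse derivative, additive polynomial, Berkovich projective line}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $K$ is an algebraically closed field of characteristic $p\ge0$,
complete for a non-trivial non-archimedean absolute value $|\cdot|$. We write
$\bP^1=\bP^1(K)$ for the classical projective line, $\sP^1$ for the Berkovich
one, and
\[
 [z,w]_{\bP^1}=\frac{|z-w|}{\max\{1,|z|\}\max\{1,|w|\}}
\]
for the chordal metric. A rational function $f\in K(z)$ of degree $d>1$ has an
{\itshape equilibrium measure} $\mu_f$ on $\sP^1$
(\cite{BR10,ChambertLoir06,FR10}). It has no atoms in $\bP^1$, and it describes
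the distribution of the iterated preimages of any point outside the exceptional
set $E(f):=\{a\in\bP^1:\#\bigcup_{n\ge0}f^{-n}(a)<\infty\}$.

For a non-constant $g\in K(z)$ and $n\gg1$, the equation $f^n=g$ has
$d^n+\deg g$ roots in $\bP^1$ counted with multiplicities. Let $[f^n=g]$ be the
sum of the Dirac measures at them. Favre and Rivera-Letelier
\cite[Th\'eor\`eme B]{FR10} proved that if $p=0$, then
\begin{gather}
 \lim_{n\to\infty}\frac{[f^n=g]}{d^n+\deg g}=\mu_f\quad\text{weakly on }\sP^1.
 \label{eq:equidist}
\end{gather}
They observed that this fails for $f(z)=z+z^p$ and $g(z)=z$ when $p>0$, and
asked for a description of {\itshape all} the pairs $(f,g)$ for which it fails.
The purpose of this article is to give that description, both for
\eqref{eq:equidist} and for the estimate behind it.

\subsection{The {\itshape a priori} bound}

Okuyama \cite[Theorems 1 and 2]{Okuyama22} proved in any characteristic that
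{\itshape if $f$ has no potentially good reductions, then for every
non-constant $g\in K(z)$ and every non-empty open subset $D$ in $\bP^1$,}
\begin{gather}
 \lim_{n\to\infty}\frac{\sup_{w\in D}\log[f^n(w),g(w)]_{\bP^1}}{d^n+\deg g}=0,
 \label{eq:apriori}
\end{gather}
{\itshape and \eqref{eq:equidist} holds.} To our knowledge, this is the most
general result so far for $p>0$ (see also the recent account in
\cite[\S1]{Bottiglione26}). It says nothing about maps having good reduction,
for instance about those defined over a finite field.

Suppose that $p>0$. For a power $q>1$ of $p$ and a divisor $m\ge1$ of $q-1$, set
\[
 P_{q,m}(z):=z\bigl(1+z^{(q-1)/m}\bigr)^m,\quad\text{so that}\quad
 P_{q,m}(z^m)=(z+z^q)^m.
\]

\begin{definition}\label{def:AS}
We call $(f,g)$ an {\itshape Artin--Schreier pair} if $p>0$ and, after
conjugating $f$ and $g$ by one and the same element of $\PGL(2,K)$, we have
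\begin{gather}
 f^N=P^{\ell}\quad\text{and}\quad f^{n_0}=g\circ(P+b)\label{eq:AS}
\end{gather}
for some $P=P_{q,m}$, some $N,n_0,\ell\in\bN$ with $p\nmid\ell$, and some
$b\in\overline{\bF}_p\subset K$, where $b=0$ if $m>1$. Here $P^\ell$ is the
$\ell$-th iterate of $P$.
\end{definition}

Our main result makes no assumption on the reduction of $f$.

\begin{mainth}\label{th:apriori}
Let $K$ be an algebraically closed field of any characteristic, complete for a
non-trivial non-archimedean absolute value, and let $f,g\in K(z)$ have degrees
$d>1$ and $>0$, respectively. Then \eqref{eq:apriori} holds for every non-empty
open subset $D$ in $\bP^1$ if and only if $(f,g)$ is not an Artin--Schreier pair.
\end{mainth}

We use Okuyama's theorem to reduce to the case of good reduction, and treat
that case as a problem of Diophantine approximation. As in Silverman's work on
integral points in orbits \cite{Silverman93}, if $f^n$ is very close to $g$,
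then $f^{n-s}$ is an unusually good approximation to a branch of
$f^{-s}\circ g$. Roth's theorem, which Silverman applies at this point, is
false for $p>0$ (Mahler \cite{Mahler49}). We use instead the idea of Kolchin
\cite{Kolchin59} and Osgood \cite{Osgood75} that very good approximations to an
algebraic function inherit its differential equations. Hindes \cite{Hindes22}
has applied the Osgood--Voloch theorem to orbits of non-isotrivial maps over
$\overline{\bF}_p(t)$, gaining a factor $1/2$ over the Liouville bound; see
also \cite{CHT21}. Here we work with Hasse derivatives of all orders, and
classify the maps whose iterates satisfy the resulting equations (Theorem
\ref{th:framed}). That classification is in the spirit of Casale's theorem
\cite{Casale06} on complex rational maps having a small Malgrange groupoid;
the new difficulties are wild ramification and inseparability.

\subsection{Equidistribution for moving targets}

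Theorem \ref{th:apriori} yields the answer to the question of Favre and
Rivera-Letelier.

\begin{mainth}\label{th:equidist}
Let $K,f,g$ be as in Theorem $\ref{th:apriori}$. Then \eqref{eq:equidist} holds
if and only if $(f,g)$ is not an Artin--Schreier pair.
\end{mainth}

\begin{maincor}\label{th:periodic}
Suppose that $p>0$, and let $f\in K(z)$ have degree $d>1$.
\begin{enumerate}
\item[(i)] Both \eqref{eq:equidist} and \eqref{eq:apriori} hold for all
non-constant $g$ and all $D$ if and only if no iterate of $f$ is conjugate to an
iterate of any $P_{q,m}$. This is the case whenever $d$ is not a power of $p$.
\item[(ii)] The periodic points of $f$ equidistribute, that is,
\eqref{eq:equidist} holds for $g=\Id$, if and only if no iterate of $f$ is
conjugate to any $P_{q,m}$.
\end{enumerate}
\end{maincor}

\subsection{Organization of the article}
Section \ref{sec:background} introduces rapid limits and framed rational
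functions. Section \ref{sec:key} contains the key lemma, which passes from the
former to the latter, and Section \ref{sec:framed} classifies the framed
rational functions. Theorem \ref{th:apriori} is proved in Section
\ref{sec:apriori}, and Theorem \ref{th:equidist} and Corollary
\ref{th:periodic} in Section \ref{sec:equidist}.

\section{Background}\label{sec:background}

\subsection{Norms and reduction}
We refer to \cite{BR10,Benedetto19} for non-archimedean dynamics. Let
$\cO_K=\{|z|\le1\}$ and let $k$ be its residue field. A tilde denotes reduction.
A map $f$ has {\itshape good reduction} if $\deg\tilde f=\deg f$, and
{\itshape potentially good reduction} if some conjugate of $f$ has good
reduction. All closed disks below have radii in $|K^*|$. We write $\|\cdot\|_D$
for the supremum norm on a closed disk $D$, $\|\cdot\|_\rho$ for that on
$\{|z|\le\rho\}$, and $|\cdot|_{\can}$ for the Gauss norm on $K(z)$. For a closed
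disk $D\subset\cO_K$ of radius $\rho$ and $Q\in K[z]\setminus\{0\}$,
\begin{gather}
 |Q|_{\can}\le\rho^{-\deg Q}\|Q\|_D.\label{eq:Liouville}
\end{gather}

Let $\rho<1$ and $\theta,\chi\in z\cO_K[[z]]\setminus\{0\}$, and let $az^h$ be the
lowest term of $\theta$. Since $\chi$ maps $\{|z|\le\rho\}$ onto
$\{|z|\le\|\chi\|_\rho\}$, we have
$|a|\|\chi\|_\rho^h\le\|\theta\circ\chi\|_\rho\le\|\chi\|_\rho$. Hence the
iterates $\theta^e$ satisfy
\begin{gather}
 \log\|\theta^e\circ\chi\|_\rho\ge h^e\bigl(\log\|\chi\|_\rho+e\log|a|\bigr)
 \quad(e\ge0).\label{eq:iterate}
\end{gather}

\subsection{Rapid limits}
Let $X$ be a smooth irreducible projective curve over $K$. A {\itshape disk} in
$X$ is an affinoid which some rational function, used as a coordinate, maps
isomorphically onto a closed disk.

\begin{definition}
Let $F:X\to X$ have degree $>1$. A non-constant analytic map $\alpha:D\to D'$
between disks in $X$ is a {\itshape rapid limit} of $F$ along an infinite set
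$\cN\subset\bN$ if its graph lies on an algebraic curve in $X\times X$ and there
is $c>0$ such that
\[
 F^n(D)\subset D'\quad\text{and}\quad\|F^n-\alpha\|_D\le\exp(-c(\deg F)^n)
 \quad\text{for all }n\in\cN.
\]
\end{definition}

Analytic maps between disks are Lipschitz. So we may shrink the disks and change
the coordinates, at the cost of decreasing $c$ and discarding finitely many
elements of $\cN$. We do so without comment.

\begin{lemma}\label{th:lift}
Let $\alpha$ be a rapid limit of $f\in K(z)$ along $\cN$. Let $\pi:X\to\bP^1$ be
finite and separable, and let $F:X\to X$ satisfy $\pi\circ F=f^N\circ\pi$. Then
for some $i\ge0$, $F$ has a rapid limit $\hat\alpha$ along a subset of
$\{n:Nn-i\in\cN\}$, and $\pi\circ\hat\alpha=f^i\circ\alpha\circ\pi$.
\end{lemma}

\begin{proof}
Choose $i$ so that $\cN':=\{n:Nn-i\in\cN\}$ is infinite. Then $f^i\circ\alpha$ is
a rapid limit $D\to D'$ of $f^N$ along $\cN'$. After shrinking, $\pi^{-1}(D)$ and
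$\pi^{-1}(D')$ are finite disjoint unions of disks, each mapped isomorphically by
$\pi$. Fix such a disk $\hat D$ over $D$. It is a connected affinoid, so for each
$n\in\cN'$, $F^n(\hat D)$ lies in one disk $\hat D'$ over $D'$, which is the same
for infinitely many $n$. For those $n$, we have
$F^n=(\pi|\hat D')^{-1}\circ f^{Nn}\circ\pi$ on $\hat D$.
\end{proof}

\subsection{Jets and frames}\label{sec:jets}
The {\itshape Hasse derivatives} of a rational or analytic function $h$ are defined
by $h(z+\epsilon)=\sum_{i\ge0}\partial_ih(z)\epsilon^i$. They satisfy
$|\partial_ih|_{\can}\le|h|_{\can}$ on $K(z)$, and
$\|\partial_ih\|_D\le\rho^{-i}\|h\|_D$ for $h$ analytic on a closed disk $D$ of
radius $\rho$. For $r\in\bN$ and a $K$-algebra $R$, let
\[
 G_r(R):=\{u_1\epsilon+\dots+u_r\epsilon^r:u_i\in R,\ u_1\in R^*\},
\]
a group under composition modulo $\epsilon^{r+1}$. The {\itshape $r$-jet} of $h$ at
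$a$ is $J_ah:=\sum_{i=1}^r\partial_ih(a)\epsilon^i$, and the chain rule reads
$J_a(h_1\circ h_2)=J_{h_2(a)}h_1\circ J_ah_2$.

Let $x$ be an indeterminate and $L$ an algebraic closure of $K(x)$. For
$f\in K(z)$ of degree $d>1$, the substitution $x\mapsto f(x)$ extends to a
$K$-automorphism $\sigma$ of $L$. Automorphisms act on jets coefficientwise.

\begin{definition}
We say that $f$ is {\itshape framed} if $f$ is separable and, for some such
$\sigma$ and every $r\in\bN$, there are $N\in\bN$, $u\in G_r(L)$, and
$A\in G_r(K)$ satisfying
\begin{gather}
 \sigma^N(u)\circ J_xf^N=A\circ u.\label{eq:frame}
\end{gather}
\end{definition}

The relation \eqref{eq:frame} persists when $(N,A)$ is replaced by $(jN,A^j)$,
$j\in\bN$.

For $\xi\in L\setminus K$, set $\hgt(\xi):=[M:K(\xi)]/[M:K(x)]>0$, where $M$ is any
finite extension of $K(x)$ containing $\xi$, and set $\hgt:=0$ on $K$. Counting
poles shows that $\hgt(\xi+\xi')$ and $\hgt(\xi\xi')$ are at most
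$\hgt(\xi)+\hgt(\xi')$. Since $[K(x):K(\sigma x)]=d$, we have
\begin{gather}
 \hgt(\sigma\xi)=d\cdot\hgt(\xi).\label{eq:height}
\end{gather}

\subsection{Additive polynomials}\label{sec:additive}
Suppose that $p>0$. The additive polynomials form a ring $K\{\tau\}$ under addition
and composition, where $\tau(z)=z^p$. It has no zero divisors and has a skew field
of fractions. We call a polynomial {\itshape affine} if it is the sum of an additive
polynomial and a constant.

For $w\in K[z]\setminus K$, let $\sw(w)$ be the largest prime-to-$p$ part of a
positive exponent occurring in $w$, and set $\sw:=0$ on $K$. Then
$\sw(w_1+w_2)\le\max\{\sw(w_1),\sw(w_2)\}$, and for non-constant $w$ and
$B\in K\{\tau\}\setminus\{0\}$,
\begin{gather}
 \deg w'<\sw(w)\le\deg w,\qquad\sw(B\circ w)=\sw(w).\label{eq:sw}
\end{gather}
The equality holds because $K[z]/K$ is a free left $K\{\tau\}$-module with basis
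$(z^n)_{p\nmid n}$.

Collecting the non-affine monomials, we can write a non-affine $w$ as
$w(z)=w_0(z)+w_1(z)^Q$, where $w_0$ is affine, $Q=Q(w)\ge1$ is a power of $p$,
$w_1'$ is non-constant, and $\sw(w_1)=\sw(w)$. Then $Q$ is the least $i\ge1$ for
which $\partial_iw$ is non-constant, and $\partial_Qw(z)-w_1'(z)^Q$ is constant.
Hence
\begin{gather}
 1\le\sw(\partial_Qw)<\sw(w).\label{eq:drop}
\end{gather}

\section{A key lemma}\label{sec:key}

\begin{lemma}\label{th:key}
If $f\in K(z)$ of degree $d>1$ has good reduction and has a rapid limit, then $f$
is framed.
\end{lemma}

\begin{proof}
Let $\alpha$ be a rapid limit on $D$ along $\cN$, and fix $r\in\bN$. We may assume
that $D$ lies in one residue class.

\smallskip\noindent{\itshape Step $1$: pulling back the limit.}
For large $n\in\cN$, the sets $f^n(D)$ and $\alpha(D)$ lie in one residue class. So
the class of $D$ has a finite forward orbit under $\tilde f$, and the class of
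$\alpha(D)$ is periodic, say of period $l$. Conjugating by an element of
$\PGL(2,\cO_K)$, we assume that this orbit avoids $\infty$. Then
$D\subset\cO_K$ is a closed disk of some radius $\rho<1$.

On each class $\xi$ of the orbit, $f$ is a power series over $\cO_K$, and
$(f(z)-f(w))/(z-w)$ is an element of $\cO_K$ with residue $\tilde f'(\xi)$. Choose
$z,w\in D$ with $\alpha(z)\ne\alpha(w)$. The whole sequence $|f^n(z)-f^n(w)|$ is
non-increasing. Taking its limit along $\cN$ and along $\cN+l$, we get
\[
 |f^l(\alpha(z))-f^l(\alpha(w))|=|\alpha(z)-\alpha(w)|>0.
\]
Thus $\tilde f'$ does not vanish on the cycle. So $\tilde f$ and $f$ are separable,
and $f$ maps each class of the cycle onto the next by an isometric analytic
isomorphism.

Fix $s\ge0$. For large $n\in\cN$, $f^{n-s}(D)$ lies in the class of the cycle which
$f^s$ maps onto the class of $\alpha(D)$. Composing $\alpha$ with the corresponding
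inverse branch of $f^s$, we get an analytic function $\alpha_s$ on $D$ such that
$f^s\circ\alpha_s=\alpha$ and
\begin{gather}
 \|f^{n-s}-\alpha_s\|_D\le\exp(-cd^n)\quad\text{for large }n\in\cN,\label{eq:pull}
\end{gather}
where {\itshape $c>0$ does not depend on $s$}. With $e:=[K(z,\alpha):K(z)]$, we have
$[K(z,\alpha_s):K(z)]\le ed^s$. This extension is separable, since for $p>0$ and
$a\in D$, $z$ is not a $p$-th power in $K((z-a))\supset K(z,\alpha_s)$. By implicit
differentiation, every $\partial_i\alpha_s$ belongs to $K(z,\alpha_s)$.

\smallskip\noindent{\itshape Step $2$: approximate differential equations.}
Fix $s$ so large that $H:=\lfloor(ed^s)^{1/2}\rfloor$ satisfies
\[
 (r+2)Hd^{-s}\log(1/\rho)\le c/2.
\]
Let $1\le i\le r$. Since $(H+1)^2>ed^s$, there is a non-zero
$\Psi_i\in K[z,Y_0,Y_1]$, of degree $\le H$ in each of $Y_0$ and $Y_1$, such that
$\Psi_i(z,\alpha_s,\partial_i\alpha_s)=0$. Set
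\[
 R_{i,n}:=\Psi_i(z,f^{n-s},\partial_if^{n-s})\in K(z).
\]
By \eqref{eq:pull}, $\log\|R_{i,n}\|_D\le-cd^n+O(1)$ as $n\to\infty$ in $\cN$.
Let $b_n\in\cO_K[z]$ be the denominator of $f^{n-s}$, normalized by
$|b_n|_{\can}=1$. Then $b_n^{i+1}\partial_if^{n-s}$ is a polynomial of degree
$\le(i+1)d^{n-s}$, so $b_n^{(i+2)H}R_{i,n}$ is a polynomial of degree
$\le(r+2)Hd^{n-s}+O(1)$. Applying \eqref{eq:Liouville} to it, we obtain
\begin{gather}
 \log|R_{i,n}|_{\can}\le-\frac c2d^n+O(1)\quad(n\in\cN).\label{eq:small}
\end{gather}

\smallskip\noindent{\itshape Step $3$: an invariant surface of jets.}
We make these equations exact in an ultraproduct with rescaled norms; compare
\cite{FG25} for this device. Fix a non-principal ultrafilter $\omega$ on $\cN$, and
for a sequence $R=(R_n)_{n\in\cN}$ in $K(z)$, set
$|R|_\omega:=\lim_\omega|R_n|_{\can}^{1/d^n}$. The ring $\{|R|_\omega\le1\}$ modulo
the ideal $\{|R|_\omega<1\}$ is a field $\cL$, which contains $K(z)$ as the constant
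sequences. By good reduction, $R\mapsto R\circ f$ preserves the Gauss norm, so it
induces a $K$-endomorphism $f^*$ of $\cL$.

For $j,i\ge0$, let $y_{j,i}\in\cL$ be the class of $(\partial_if^{n-j})_n$. For each
$j$, the elements $z$ and $y_{j,0}$ are algebraically independent over $K$. Indeed,
if $\Psi\in\cO_K[z,Y]$ and $\tilde\Psi\ne0$, then $\tilde\Psi(z,\tilde f^n)\ne0$ for
all large $n$, as the $\tilde f^n$ are distinct; that is,
$|\Psi(z,f^n)|_{\can}=1$. By \eqref{eq:small}, $\Psi_i(z,y_{s,0},y_{s,i})=0$. Hence
$K(z,y_{s,0},\dots,y_{s,r})$ has transcendence degree $2$ over $K$. By the chain
rule for $f^n=f^s\circ f^{n-s}$, this field contains $y_{0,0},\dots,y_{0,r}$. Also
$y_{0,1}\ne0$, because $\tilde f$ is separable.

Set $y:=y_{0,0}$ and $Y:=\sum_{i=1}^ry_{0,i}\epsilon^i\in G_r(\cL)$, and let
$V\subset\bA^2\times G_r$ be the closed $K$-subvariety with generic point $(z,y,Y)$.
It is a surface dominating $\bA^2$. The chain rule for $f^n\circ f=f\circ f^n$ says
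that $f^*(z,y,Y)=\Phi(z,y,Y)$, where
\[
 \Phi(a,b,v):=\bigl(f(a),\,f(b),\,J_bf\circ v\circ(J_af)^{-1}\bigr).
\]
The map $\Phi$ is regular where neither $a$ nor $b$ is a pole or a critical point of
$f$, and so it sends all such points of $V$ into $V$.

\smallskip\noindent{\itshape Step $4$: specialization.}
There is a non-zero polynomial $\Xi$ on $\bA^2$ such that the geometric fibers of
$V\to\bA^2$ over $\{\Xi\ne0\}$ are finite and non-empty. The map $f$ has infinitely
many cycles: for every large prime $l$, each fixed point of $f$ has the same
multiplicity in $[f^l=\Id]$ as in $[f=\Id]$, so there is a point of exact period $l$.
We can thus choose a periodic point $b$, of period $l$ say, whose cycle avoids
$\infty$ and the critical points, and such that $\Xi(x,b)\ne0$ in $K[x]$.

The set $W:=\{v\in G_r(L):(x,b,v)\in V(L)\}$ is finite and non-empty. Fix $\sigma$ as
in Subsection \ref{sec:jets}. Since $V$ and $\Phi$ are defined over $K$, $\sigma$
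preserves $V(L)$ and commutes with $\Phi$, and $\sigma^{-l}\circ\Phi^l$ maps
$\{(x,b)\}\times W$ to itself. Let $(x,b,u)$ be a periodic point of this self-map,
of period $j$. Then \eqref{eq:frame} holds with $N=jl$ and $A=J_bf^N$.
\end{proof}

\section{Framed rational functions}\label{sec:framed}

This section is algebraic. We show that a framed rational function has an iterate
covered by an endomorphism of a one-dimensional algebraic group; see
\cite{Bridy16} for such {\itshape dynamically affine} maps when $p>0$.

\begin{theorem}\label{th:framed}
Let $f\in K(z)$ of degree $d>1$ be framed. Then there are $N\in\bN$, a smooth
projective curve $X$, a finite separable $\pi:X\to\bP^1$, and a separable
$F:X\to X$ such that $\pi\circ F=f^N\circ\pi$ and one of the following holds.
\begin{enumerate}
\item[(a)] $X$ is an elliptic curve and $F$ is a group endomorphism, or $X=\bP^1$
and $F(z)=z^{\pm d^N}$.
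\item[(b)] $p>0$, $X=\bP^1$, and in suitable coordinates $f$ is a polynomial,
$\pi(z)=z^m$ with $p\nmid m$, and $F$ is a monic additive polynomial commuting with
multiplication by the $m$-th roots of unity.
\end{enumerate}
\end{theorem}

We need three lemmas. Set $\Gamma:=\Aut(L/K(x))$.

\begin{lemma}\label{th:normal}
If \eqref{eq:frame} holds, then $\gamma(u)\circ u^{-1}\in G_r(K)$ for every
$\gamma\in\Gamma$. In particular, $K(x,u_1,\dots,u_r)$ is normal over $K(x)$.
\end{lemma}

\begin{proof}
The jets $v_\gamma:=\gamma(u)\circ u^{-1}$ form a finite set. If $\gamma\in\Gamma$,
then $\gamma':=\sigma^{-N}\gamma\sigma^N\in\Gamma$, and \eqref{eq:frame} gives
$\sigma^N(v_{\gamma'})=A\circ v_\gamma\circ A^{-1}$. So for each $j$, there is
$\gamma_j\in\Gamma$ with $\sigma^{jN}(v_{\gamma_j})=A^j\circ v_\gamma\circ A^{-j}$.
The coefficients on the right are polynomials over $K$ of degree $\le r$ in those of
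$v_\gamma$, so their heights are bounded independently of $j$. By \eqref{eq:height}
and the finiteness, $v_{\gamma_j}\in G_r(K)$ for large $j$. Hence
$v_\gamma\in G_r(K)$.
\end{proof}

For a separable $h\in K(z)$ and $a\in\bP^1$, let $\fd_a(h)$ be the order at $a$ of the
derivative of $h$, computed in local coordinates at $a$ and $h(a)$. For $a\in K$, let
$\Omega_a$ be an algebraic closure of $K((x-a))$, with valuation $\ord$, valuation
ring $\fO_a$, and maximal ideal $\fM_a$. Let $I_{a,h}$ be the group of automorphisms
of $\Omega_a$ over the closure of $K(h(x))$ in $K((x-a))$. It preserves $\ord$ and
acts trivially on $\fO_a/\fM_a=K$. The orbit of $x$ under it has $\deg_ah$ elements,
and the stabilizer of $x$ is $\Aut(\Omega_a/K((x-a)))$.

\begin{lemma}\label{th:local}
Let $a\in K$ and $\fd_a(h)\le r$, and let $w\in G_r(\Omega_a)$ satisfy
$w\circ J_xh\in G_r(\fO_a)$. Then every $\gamma\in I_{a,h}$ fixing $w$ fixes $x$.
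\end{lemma}

\begin{proof}
If $h(a)=\infty$, replace $h$ by $1/h$ and $w$ by $w\circ J_{1/h(x)}(1/z)$. So we
assume $h(a)\in K$. Set $x':=\gamma(x)$ and $v:=w\circ J_xh$. Then
\[
 \kappa:=(J_{x'}h)^{-1}\circ J_xh=\gamma(v)^{-1}\circ v\equiv\epsilon\pmod{\fM_a}.
\]
By Hensel's lemma, the map $T:\phi(x)\mapsto\phi(x+\epsilon)\bmod\epsilon^{r+1}$ on
$K((x-a))$ extends uniquely to the separable closure as a ring homomorphism which is
the identity modulo $\epsilon$. By uniqueness, $T$ commutes with the Galois group of
$K((x-a))$. From $h(x')=h(x)$, we see that $x'$ is separable over $K((x-a))$ and
that $h(Tx')=h(x+\epsilon)$, that is, $Tx'=x'+\kappa$. Hence
$T(x'-x)\equiv0\pmod{\fM_a}$.

Suppose that $x'\ne x$, and let $\phi\in K[[x-a]]$ be the product of the distinct
conjugates of $x'-x$ over $K((x-a))$. Then $T\phi\equiv0\pmod{\fM_a}$, which means
that $\ord\phi>r$. On the other hand, by Weierstrass preparation, $h(Z)-h(x)$ is a
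unit of $K[[x-a,Z-a]]$ times $\prod_j(Z-x_j)$, where the $x_j\in a+\fM_a$ are distinct
and include $x$ and all the conjugates of $x'$. Differentiating at $Z=x$ gives
$\fd_a(h)=\sum_{x_j\ne x}\ord(x-x_j)\ge\ord\phi>r$, a contradiction.
\end{proof}

\begin{lemma}\label{th:etale}
Let $p>0$, and let $F$ be a framed polynomial of degree $>1$ whose derivative is
constant. Then $F$ is affine.
\end{lemma}

\begin{proof}
Suppose not, and set $q:=Q(F)>1$. Take $\sigma,N,u,A$ as in \eqref{eq:frame} for $F$
and $r=q$, and set $G:=F^N$, $\lambda:=G'\in K^*$, and $\varsigma:=\sigma^N$. By the
chain rule, $\partial_iG$ is constant for $1\le i<q$, and
$\partial_qG=c+\sum_{j=0}^{N-1}c_j(\partial_qF)\circ F^j$ with $c\in K$ and
$c_j\in K^*$. The summands have distinct positive degrees. So $G$ is non-affine and
$Q(G)=q$.

Compare the coefficients of $\epsilon^i$ in \eqref{eq:frame}. If $i<q$ and
$u_1,\dots,u_{i-1}\in K$, we find $\lambda^i\varsigma(u_i)-A_1u_i\in K$, so
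$u_i\in K$ by \eqref{eq:height}. Thus $u_1,\dots,u_{q-1}\in K$, and for $i=q$ we find
\begin{gather}
 \varsigma(u_q)=\mu u_q+\psi(x),\quad\text{where }\mu\in K^*,\
 \psi\in K^*\cdot\partial_qG+K.\label{eq:cocycle}
\end{gather}
By Lemma \ref{th:normal}, each $\gamma(u)\circ u^{-1}$ lies in
$\epsilon+K\epsilon^q$, so $c_\gamma:=\gamma(u_q)-u_q\in K$ for $\gamma\in\Gamma$. The
$c_\gamma$ form a finite subgroup $\Lambda$ of $K$. Applying $\gamma$ to
\eqref{eq:cocycle} gives $c_{\varsigma^{-1}\gamma\varsigma}=\mu c_\gamma$, so
$\mu\Lambda=\Lambda$. For large $j$, the additive polynomial
$B(Z):=\prod_{c\in\Lambda}(Z+c)^{p^j}$ therefore satisfies $B(u_q)=w(x)$ for some
$w\in K(z)$, and $B(\mu Z)=\mu_1B(Z)$ for some $\mu_1\in K^*$. Hence
\begin{gather}
 w\circ G=\mu_1w+B\circ\psi,\qquad1\le\sw(B\circ\psi)<\sw(G),\label{eq:w}
\end{gather}
the inequalities coming from \eqref{eq:sw} and \eqref{eq:drop}. In particular, $w$ is
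non-constant. The finite set of poles of $w$ in $K$ equals its own preimage under $G$,
and every point of $K$ has $\deg G>1$ distinct preimages. So $w$ is a polynomial.

If $w$ is affine, then $\sw(w\circ G)=\sw(G)$ and $\sw(w)=1$, which contradicts
\eqref{eq:w}. Otherwise write $w(z)=w_0(z)+w_1(z)^Q$ as in Subsection
\ref{sec:additive}, and set $w_2:=w_1\circ G-\mu_1^{1/Q}w_1$. As $w_1'$ is
non-constant, $\sw(w_2)>\deg w_2'\ge\deg G$. But by \eqref{eq:w}, the $Q$-th power of
$w_2$ equals $\mu_1w_0-w_0\circ G+B\circ\psi$, so $\sw(w_2)\le\sw(G)\le\deg G$. This
is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:framed}$]
Since $f$ is separable, $\sum_a\fd_a(f)=2d-2$, $\#E(f)\le2$, and
$f^{-1}(E(f))=E(f)$. Set $r:=d^{4d}$. From
$\fd_a(f^i)=\sum_{j<i}\deg_a(f^j)\,\fd_{f^j(a)}(f)$, we get
$\fd_a(f^i)\le(4d-4)d^{4d-4}\le r$ whenever
\begin{gather}
 \text{no critical point occurs more than twice in }a,f(a),\dots,f^{i-1}(a).
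 \label{eq:twice}
\end{gather}

Take $N,u,A$ as in \eqref{eq:frame} for this $r$, and let $M$ be the separable closure
of $K(x)$ in $K(x,u_1,\dots,u_r)$. By Lemma \ref{th:normal}, $M$ is the function field
of a Galois cover $\pi:X\to\bP^1$. Let $\nu(a)$ be its ramification index over $a$. By
\eqref{eq:frame} and the separability of $f$, we have $\sigma^N(M)\subset M$. This
inclusion defines a separable $F:X\to X$ of degree $d^N$ with
$\pi\circ F=f^N\circ\pi$.

\smallskip\noindent{\itshape Step $1$: $F$ is unramified outside
$S:=\pi^{-1}(E(f))$.}
The jets $u^{(i)}:=\sigma^i(u)\circ J_xf^i$, $i\ge0$, satisfy
$u^{(i+N)}=A\circ u^{(i)}$. So there is a finite set $\Sigma\subset\bP^1$, containing
$E(f)\cup\{\infty\}$, such that for every $a\notin\Sigma$ and every $K(x)$-embedding
$L\subset\Omega_a$, {\itshape all} the $u^{(i)}$ belong to $G_r(\fO_a)$ and are fixed
by $\Aut(\Omega_a/K((x-a)))$. We claim that
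\begin{gather}
 \deg_a(f^i)=\nu(f^i(a))\quad\text{if $a\notin\Sigma$ and \eqref{eq:twice} holds.}
 \label{eq:index}
\end{gather}
Indeed, set $h:=f^i$ and $w:=\sigma^i(u)$. An element of $I_{a,h}$ fixing $x$ fixes
$u^{(i)}$ and $J_xh$, and hence $w$. The converse is Lemma \ref{th:local}. So the
orbits of $x$ and $w$ have the same size. The first size is $\deg_ah$. The second is
the ramification index of $\sigma^i(M)$ over the place $h(x)=h(a)$ of $K(h(x))$, which
is $\nu(h(a))$.

Let $v\notin E(f)$. Its backward orbit is infinite, so $f^i(a)=v$ for some
$a\notin\Sigma$ and $i\ge0$; take $i$ minimal for this $a$. If $v$ is periodic of exact
period $l$, then \eqref{eq:twice} holds for both $i$ and $i+l$, so
$\deg_a(f^{i+l})=\nu(v)=\deg_a(f^i)$ and $v$ is not critical. Thus there are no
periodic critical points outside $E(f)$, and \eqref{eq:twice} holds for all
$a\notin\Sigma$ and all $i$. Applying \eqref{eq:index} to $i$ and $i+1$, we get
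\[
 \nu(f(v))=\nu(v)\deg_vf\quad\text{for every }v\notin E(f).
\]
Comparing local degrees in $\pi\circ F=f^N\circ\pi$ completes this step.

\smallskip\noindent{\itshape Step $2$: identification of $F$.}
The finite set $S$ satisfies $F^{-1}(S)=S$, so $F$ permutes $S$ and is totally ramified
at its points. We apply the Riemann--Hurwitz formula. If $S=\emptyset$, then $X$ has
genus $1$, and we are in case (a) with a fixed point of $F$ as the origin. Otherwise
$X=\bP^1$ and $\#S\le2$. If $\#S=2$, we are again in case (a).

Suppose that $\#S=1$, and put both $S$ and $E(f)$ at $\infty$. Then $f,\pi,F$ are
polynomials and $F'\in K^*$, which forces $p>0$. The Galois group of $\pi$ consists of
polynomials of degree one. For each $\gamma$ in it, we have
$\pi\circ F\circ\gamma=\pi\circ F$, so $F\circ\gamma=\gamma_1\circ F$ for some
$\gamma_1$ in it, and $\gamma_1$ has the same derivative as $\gamma$. Hence $F$ descends
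to the quotient of $X$ by the subgroup of translations. The quotient map is a separable
additive polynomial, so the descended map still has constant derivative.

Replacing $X$ by this quotient, we may assume that the Galois group is cyclic of order
$m$ prime to $p$, and then that $\pi(z)=z^m$ and $F(\eta z)=\eta F(z)$ whenever
$\eta^m=1$. If $m>1$, then $F(0)=0$; if $m=1$, we arrange this by a translation. A
scaling makes $F$ monic.

It remains to see that $F$ is additive. Regard the coordinate $z$ of $X$ as an element
of $L$. Then $\sigma^N(z)=F(z)$, and the original $x$ equals $\pi_0(z)$ for a separable
rational function $\pi_0$ with $\pi_0\circ F=f^N\circ\pi_0$ (with $f$ in the original
coordinate). Given any order $r'$, take $(N',u',A')$ satisfying \eqref{eq:frame} for
$f$ with $N\mid N'$. The chain rule gives
\[
 \sigma^{N'}(u'\circ J_z\pi_0)\circ J_zF^{N'/N}
 =\sigma^{N'}(u')\circ J_xf^{N'}\circ J_z\pi_0=A'\circ(u'\circ J_z\pi_0).
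\]
So $F$ is framed, and it is additive by Lemma \ref{th:etale} and $F(0)=0$.
\end{proof}

\section{Proof of Theorem \ref{th:apriori}}\label{sec:apriori}

\subsection{Artin--Schreier pairs violate the bound}\label{sec:fail}
In $K\{\tau\}$, we have $(1+\tau^s)^{p^j}=1+\tau^{sp^j}$. Hence
\begin{gather}
 P_{q,m}^{p^j}=P_{Q,m},\quad\text{where }Q=q^{p^j}.\label{eq:Frobenius}
\end{gather}
Elements of $\PGL(2,K)$ are bi-Lipschitz for the chordal metric, so the validity of
\eqref{eq:apriori} for all $D$ is invariant under simultaneous conjugation. Assume
\eqref{eq:AS}. Since $p\nmid\ell$, there are infinitely many $j$ with $p^j=1+i\ell$,
$i\in\bN$. For $n=n_0+iN$, we then have
\begin{gather}
 f^n=g\circ(P_{Q,m}+b)\quad\text{and}\quad d^n=Q\deg g.\label{eq:bad}
\end{gather}
The polynomial $P_{Q,m}(z)+b-z\in\cO_K[z]$ vanishes to order $\ge Q/m$ at
$\zeta:=(-b)^{1/Q}$. As $\zeta$ lies in the finite field $\bF_p(b)$, it is the same for
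infinitely many $j$. Let $D=\{|z-\zeta|\le\rho\}$ with $\rho<1$, which is open in
$\bP^1$. Since $g$ is Lipschitz for the chordal metric, for infinitely many $n$,
\[
 \sup_{w\in D}\log[f^n(w),g(w)]_{\bP^1}\le\frac{\log\rho}{m\deg g}\,d^n+O(1).
\]
Thus \eqref{eq:apriori} fails.

\subsection{Rapid limits of group endomorphisms}
We use the following case of the theory of $p$-adic linear forms in logarithms (Yu
\cite{Yu07}): {\itshape if $a,b$ are non-zero elements of a number field and
$\mathfrak p$ is a prime of it, then $\ord_{\mathfrak p}(a^nb-1)\le O(\log n)$ as
$n\to\infty$ through the integers with $a^nb\ne1$.}

\begin{lemma}\label{th:semiabelian}
A map $F$ as in Theorem $\ref{th:framed}$\,{\upshape(a)} has no rapid limit.
\end{lemma}

\begin{proof}
Let $\bG$ be the elliptic curve or $\bG_m$, written additively. Suppose that $\alpha$
is a rapid limit on $D$ along $\cN$; we may assume $D,\alpha(D)\subset\bG$. The group
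$\End(\bG)$ is finitely generated, and the derivatives of its elements at the origin are
integral over the prime ring. After scaling a local coordinate $z$ at the origin, the
group law and all endomorphisms are therefore power series over $\cO_K$.

Fix $a\in D$. On a small disk $\{|z|\le\rho\}$, $\rho<1$, the map
$\beta(z):=\alpha(a+z)-\alpha(a)$, formed with the group law, is a rapid limit of $F$
along $\cN$. So it is a homomorphism commuting with $F$. The Zariski closure of its
graph is a connected one-dimensional subgroup of $\bG^2$, and both its projections to
$\bG$ are isogenies. Multiplication by the degree $t$ of the first projection factors
through that projection. Hence $[t]\circ\beta=\psi$ for some non-zero
$\psi\in\End(\bG)$, which commutes with $F$. The endomorphisms $\theta_n:=tF^n-\psi$ are
non-zero for large $n$, and $k_n:=\deg\theta_n=O((\deg F)^n)$. As $[k_n]$ factors through
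$\theta_n$, there is $c>0$ such that
\begin{gather}
 \log\|[k_n]\|_\rho\le\log\|\theta_n\|_\rho\le-c(\deg F)^n
 \quad\text{for large }n\in\cN.\label{eq:kn}
\end{gather}

If $p=0$, then $\log\|[k_n]\|_\rho\ge\log(|k_n|\rho)\ge-O(n)$. If $p>0$, write
$k_n=p^ek'$ with $p\nmid k'$. Yu's theorem, applied to $tF^n/\psi-1$ at the primes over
$p$ of the number field $\bQ(F,\psi)$, gives $e=O(\log n)$. Since $\|[k']\|_\rho=\rho$,
\eqref{eq:iterate} with $\theta=[p]$ gives $\log\|[k_n]\|_\rho\ge-n^{O(1)}$. In both
cases, \eqref{eq:kn} is impossible.
\end{proof}

\begin{lemma}\label{th:additive}
Let $p>0$, and let $F\in\cO_K[z]$ be monic and additive of degree $>1$ with $|F'|=1$.
Let $B\in K\{\tau\}$ be a rapid limit of $F$ along $\cN$ on a disk $\{|z|\le\rho\}$,
$\rho<1$. Then there are $n_1\in\cN$, $a\in K^*$, and a power $q>1$ of $p$ such that
$U(z):=z+az^q$ satisfies $F^{n_1}=U\circ B$, and for infinitely many $n\in\cN$,
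\[
 F^{n-n_1}=U^{p^j-1}\quad\text{for some }j=j(n)\in\bN.
\]
\end{lemma}

\begin{proof}
All products and powers here are taken in $K\{\tau\}$ or its skew field of fractions.
Being a limit of iterates, $B$ commutes with $F$ and satisfies $|B'|=1$. Let
$\cE:=\bF_p(F,B)$, a commutative field, and $R:=\cE\cap K\{\tau\}$.

A non-zero $\theta\in R$ commutes with the monic $F$, so its leading coefficient lies in
the field with $\deg F$ elements. Hence the elements of $R$ of degree $\le p^i$ form an
$\bF_p$-space of dimension $O(i)$. So $F$ and $B$ are algebraically dependent, and $\cE$
is a function field of one variable over a finite field. Moreover, $F$ maps the finite
set of roots of $\theta$ into itself, so those roots lie in $\cO_K$. Thus
$\theta\in\cO_K[z]$ and $\tilde\theta\ne0$. The formula $p^{v(\theta)}=\ord_0\tilde\theta$
defines a valuation $v$ of $\cE$, with $v(F)=v(B)=0$ and
$\log\|\theta\|_\rho\ge p^{v(\theta)}\log\rho$. Applying this to $\theta=F^n-B$, we get
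\begin{gather}
 v(F^nB^{-1}-1)\ge n\log_p(\deg F)-O(1)\quad(n\in\cN).\label{eq:v}
\end{gather}

We now use the standard logarithmic derivative argument for units in function fields.
For large $n$, $F^nB^{-1}$ is not a constant of $\cE$, so $F^nB^{-1}=\xi_n^{p^{e_n}}$
with $\xi_n\in\cE\setminus\cE^p$. The differential $d\xi_n/\xi_n$ is non-zero, and its
poles are simple and lie among the zeros and poles of $F$ and $B$ as elements of $\cE$.
So its order at $v$ is bounded above, and hence so is $v(\xi_n-1)$. By \eqref{eq:v},
$n/p^{e_n}$ is bounded on $\cN$. The polar divisors of the $\xi_n$ thus have bounded
degree, and there are only finitely many such elements in $\cE$. Shrinking $\cN$, we
assume that $\xi_n$ is independent of $n$ and that $e_n$ is strictly increasing. Then for
$n_1<n$ in $\cN$,
\begin{gather}
 F^nB^{-1}=(F^{n_1}B^{-1})^{p^j},\quad j=e_n-e_{n_1}\ge1.\label{eq:power}
\end{gather}

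One such relation shows that a positive power of $B$ equals $F^i$ for some integer $i$,
and $i\ge0$ by degrees. So $\ker B\subset\ker F^i$. Since $B$ is separable, for large
$n_1\in\cN$ the element $U:=F^{n_1}B^{-1}$ lies in $R$ and has degree $q>1$. Fix such an
$n_1$. By \eqref{eq:power},
\[
 F^{n-n_1}=U^{p^j-1},\quad F^n-B=(U-1)^{p^j}B,\quad(\deg F)^n=q^{p^j}\deg B.
\]
Let $az^h$ be the lowest term of $U(z)-z$. By \eqref{eq:iterate} and the rapid
convergence, $q^{p^j}=O(p^jh^{p^j})$ for infinitely many $j$. Hence $h=q$, that is,
$U(z)=z+az^q$.
\end{proof}

\subsection{End of the proof}
Suppose that \eqref{eq:apriori} fails for some $D$. As the chordal metric is at most $1$,
there are $c>0$ and an infinite $\cN$ such that $[f^n,g]_{\bP^1}\le\exp(-cd^n)$ on $D$ for
all $n\in\cN$. After shrinking $D$, $g$ is a rapid limit of $f$ along $\cN$. By Okuyama's
theorem, recalled in Section \ref{sec:intro}, $f$ has potentially good reduction. By Lemma
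\ref{th:key}, Theorem \ref{th:framed} applies to a conjugate of $f$, and by Lemmas
\ref{th:lift} and \ref{th:semiabelian}, we are in case (b). We conjugate $f$ and $g$
simultaneously into the coordinate given there, so that $f^N(z^m)=F(z)^m$. We may assume
that $D,g(D)\subset K$.

\smallskip\noindent{\itshape Step $1$: the first identity in \eqref{eq:AS}.}
The polynomial $f^N$ is monic, fixes $0$, and has potentially good reduction. So its filled
Julia set is a totally invariant disk $\{|z|\le R\}$. This disk contains the roots of $f^N$,
so $R^{d^N}=R$ and $R=1$. The roots of $F$ thus lie in $\cO_K$, and $F\in\cO_K[z]$.

By Lemma \ref{th:lift}, $F$ has a rapid limit $\alpha$ along some
$\cN'\subset\{n:Nn-i\in\cN\}$, with $\alpha(z)^m=f^i(g(z^m))$. For a point $a$ of its domain,
$B(z):=\alpha(a+z)-\alpha(a)$ is a rapid limit of $F$ along $\cN'$ near $0$. As $B$ is
non-constant, $0$ is not attracting, so $|F'|=1$. Then $\alpha'$, the limit of the constants
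$(F^n)'$, is a non-zero constant. Since $m\alpha'/\alpha$ is a rational function, so is
$\alpha$. Hence $B$ is an additive rational function, and so an additive polynomial.

Apply Lemma \ref{th:additive}. Like $F$, the polynomials $B$ and $U$ commute with the $m$-th
roots of unity, so $m\mid q-1$. Scaling the coordinate $z$ of $X$, and the coordinate $z^m$
accordingly, we make $U(z)=z+z^q$. Set $P:=P_{q,m}$ and $n_0:=Nn_1-i\in\cN$. Then for
infinitely many $n\in\cN$,
\begin{gather}
 f^{n-n_0}=P^{p^j-1}\quad\text{for some }j\in\bN.\label{eq:first}
\end{gather}
Any one of these is the first identity in \eqref{eq:AS}, with $\ell=p^j-1$.

\smallskip\noindent{\itshape Step $2$: the second identity.}
By \eqref{eq:first} and \eqref{eq:Frobenius}, with $Q=q^{p^j}$,
\[
 f^{n_0}\bigl((z+z^Q)^m\bigr)=f^n(P(z^m))\longrightarrow g(P(z^m))
\]
along these $n$, for every $z$ in the non-empty open set $\{z\in K:P(z^m)\in D\}$. Fix a point
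$a$ of this set. As $w\mapsto f^{n_0}((a+w)^m)$ is a non-constant polynomial, $a^Q$ converges in
$K$ along a subsequence. So $|a|\le1$ and $\tilde a$ is algebraic over $\bF_p$; that is,
$|a-\zeta|<1$ for some $\zeta\in\overline{\bF}_p$. Along a further subsequence, $\zeta^Q$ is a
constant $\zeta_1$, and $z^Q\to\zeta_1$ for all $z$ near $a$. Therefore
$f^{n_0}((z+\zeta_1)^m)=g((z+z^q)^m)$ in $K(z)$, or equivalently
\begin{gather}
 f^{n_0}(z^m)=g\bigl((z+z^q+b)^m\bigr),\quad b:=-\zeta_1-\zeta_1^q\in\overline{\bF}_p.
 \label{eq:second}
\end{gather}
If $m=1$, this is the second identity in \eqref{eq:AS}.

Let $m>1$, and let $\eta$ be a primitive $m$-th root of unity. The function $w\mapsto g(w^m)$ is
invariant under $w\mapsto\eta w$ and, by \eqref{eq:second}, under $w\mapsto\eta(w-b)+b$. So it has
the period $(1-\eta)b$. Its periods form a vector space over $\bF_p(\eta)$, so $b$ is a period
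too. Hence \eqref{eq:second} also holds with $b=0$, that is, $f^{n_0}=g\circ P$. Thus $(f,g)$ is
an Artin--Schreier pair. \qed

\section{Proofs of Theorem \ref{th:equidist} and Corollary \ref{th:periodic}}
\label{sec:equidist}

\begin{proof}[Proof of Theorem $\ref{th:equidist}$]
Let $(f,g)$ be an Artin--Schreier pair. By \eqref{eq:bad}, for infinitely many $n$ the measure
$[f^n=g]$ has mass $\ge Q/m=d^n/(m\deg g)$ at the point $\zeta\in\bP^1$ of Subsection
\ref{sec:fail}. As $\mu_f(\{\zeta\})=0$, \eqref{eq:equidist} fails.

Suppose that $(f,g)$ is not an Artin--Schreier pair. By Okuyama's theorem, we may assume that $f$
has good reduction, so that $\mu_f$ is the Dirac measure at the Gauss point $\cS_{\can}$. We
conclude by the usual potential-theoretic argument (cf.\ \cite[\S5]{Okuyama22}). Let $\|\cdot\|$
be the maximum norm on $K^2$, and choose homogeneous lifts $\hat f,\hat g$ of $f,g$ with
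$\|\hat f(Z)\|=\|Z\|^d$. The function
\[
 \phi_n:=\frac{\log|\hat f^n(Z)\wedge\hat g(Z)|}{d^n+\deg g}-\log\|Z\|
 =\frac{\log[f^n,g]_{\bP^1}+O(1)}{d^n+\deg g}
\]
on $\bP^1$ extends to $\sP^1$, and with the sign convention of \cite{FR10} for the Laplacian,
$\Delta\phi_n=[f^n=g]/(d^n+\deg g)-\mu_f$. Every type II point $\cS$ is represented, in the
coordinate $z$ or $1/z$, by a closed disk $D\subset\cO_K$, and then
$\phi_n(\cS)=\sup_D\phi_n\to0$ by Theorem \ref{th:apriori}. Let $\chi$ be a continuous function on
$\sP^1$ which is piecewise affine on a finite subtree with type II vertices and factors through the
retraction to it. Then $\Delta\chi$ is supported on finitely many type II points, so
$\int\chi\,\Delta\phi_n=\int\phi_n\,\Delta\chi\to0$. Such functions $\chi$ are dense in
$C(\sP^1)$ (see \cite[Chapter 5]{BR10}), and \eqref{eq:equidist} follows.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{th:periodic}$]
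(i) If $(f,g)$ is an Artin--Schreier pair, then an iterate of $f$ is conjugate to an iterate of some
$P_{q,m}$; as $\deg P_{q,m}=q$, this forces $d$ to be a power of $p$. Conversely, let
$f^N=P_{q,m}^\ell$. By \eqref{eq:Frobenius}, we can change $q$ so that $p\nmid\ell$. Then
\eqref{eq:AS} holds with $g=P_{q,m}^{\ell-1}$, $n_0=N$, and $b=0$.

(ii) If $(f,\Id)$ is an Artin--Schreier pair, then $f^{n_0}$ is conjugate to $P_{q,m}+b$, which is
conjugate to $P_{q,m}$ by a translation. Conversely, if $f^N=P_{q,m}$, then \eqref{eq:AS} holds with
$g=\Id$, $n_0=N$, $\ell=1$, and $b=0$.
\end{proof}

\begin{remark}
Theorem \ref{th:equidist} has a consequence involving no absolute value. Any field $k_0$ of
characteristic $p>0$ embeds in some $K$ as above, and $\mu_f$ has no atoms in $\bP^1$. So if
$f,g\in k_0(z)$ have degrees $d>1$ and $>0$ and do not form an Artin--Schreier pair over $K$, then
the multiplicity of each given point as a root of $f^n=g$ is $o(d^n)$. Our argument gives no rate
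here or in \eqref{eq:apriori}.
\end{remark}

\end{document}
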